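\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\large\bf Two Sign-Reversing Involutions for Products of Cycles}\\[.15in]
{\bf\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Stanley found the probability that a product of two random $n$-cycles
has 1 and 2 in the same cycle, settling a conjecture of B\'ona. He
also found the distribution of the number of cycles of an $n$-cycle
times a random permutation of any given cycle type, and showed that its
generating polynomial has purely imaginary zeros. We derive both
results from a single identity, whose proof consists of two
sign-reversing involutions. The argument is self-contained and uses no
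characters, symmetric functions or integrals.
\end{abstract}

\section{Introduction.}
Let $\sn$ be the symmetric group on $[n]=\{1,\dots,n\}$, with products
taken from right to left. Write $\kappa(w)$ for the number of cycles of
$w$, and $n!/z_\lambda$ for the number of permutations in $\sn$ of
cycle type $\lambda=(\lambda_1,\dots,\lambda_\ell)$. A \emph{class
function} is a function of a permutation that depends only on its cycle
type. All random choices are uniform and independent.

Stanley \cite{stanley} proved two theorems about multiplication by an
$n$-cycle. The first (Theorem~\ref{thm:bona} below) gives the
probability $\pi_n$ that 1 and 2 share a cycle in a product of two
random $n$-cycles. His proof is a computer algebra calculation starting
from an integral formula of Boccara \cite{boccara}, and he asked for a
simpler one. The second (Theorem~\ref{thm:poly} and
Corollary~\ref{cor:zeros}) evaluates
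\[ P_\lambda(q)=\sum_{w\text{ of type }\lambda}
   q^{\kappa((1,2,\dots,n)\,w)} \]
and locates its zeros. Here his proof uses Schur functions and the
characters of $\sn$.

Other proofs and extensions of the first theorem appear in
\cite{bdms,chen,cms,desai,fr,mui}. Closest to ours is the work of Cori,
Marcus and Schaeffer \cite{cms} and of F\'eray and Rattan \cite{fr}. It
rests on another theorem of Boccara (Corollary~\ref{cor:odd} below),
together with the insertion of a point into a cycle. The combinatorial
proof of Boccara's theorem in \cite{cms}, described and extended in
\cite[\S3]{fr}, follows an idea of Lehman. One establishes an
acyclicity criterion, enumerates certain auxiliary sequences, and then
computes how many sequences give each factorization. The second theorem
can be reached combinatorially by another route, through the bijective
enumeration of colored factorizations \cite{bm,mv} and a change of
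basis of symmetric functions.

Our contribution is Lemma~\ref{lem}, which replaces both of these
constructions. We write down one signed sum and cancel it in two ways,
first by moving a cycle from one factor to the other and then by
multiplying by transpositions. The lemma holds for every cycle type, so
each of Stanley's formulas follows in a few lines. The insertion step
in Section~\ref{sec:bona} and the argument locating the zeros in
Section~\ref{sec:poly} are not new, but we prove them too, so that
nothing has to be quoted.

\section{Two cancellations.}\label{sec:lemma}
Let $G$ be the symmetric group on $\{0,1,\dots,n\}$, where $n\geq 1$. A
permutation of a subset is extended by fixed points when it is
multiplied in $G$, but its cycles are always counted on the subset
itself.

A \emph{splitting} is a triple $(A,\alpha,\beta)$, where
$A\subseteq[n]$ has complement $B=[n]-A$, $\alpha$ is a permutation of
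$A\cup\{0\}$, and $\beta$ is a permutation of $B\cup\{0\}$. Its
\emph{sign} is
\[ \varepsilon=(-1)^{\kappa(\alpha)-1}=(-1)^{|A|}\sgn(\alpha). \]
The cycles of $\alpha\beta$ are those of $\alpha$ and $\beta$, except
that the two cycles through 0 are joined:
\begin{equation}\label{eq:join}
 (0,a_1,\dots,a_r)(0,b_1,\dots,b_s)=(0,b_1,\dots,b_s,a_1,\dots,a_r).
\end{equation}

\begin{lemma}\label{lem}
For every $w\in\sn$ and every class function $f$ on $G$,
\begin{equation}\label{eq:main}
 (n+1)\sum_{c}f(cw)=
 \sum_{\substack{(A,\alpha,\beta)\\ w(A)=A}}\varepsilon\,f(\beta w\alpha),
\end{equation}
where $c$ runs over the $(n+1)$-cycles in $G$.
\end{lemma}

\begin{proof}
We show that both sides equal the sum of
$\varepsilon f(\alpha\beta w)=\varepsilon f(\beta w\alpha)$ over
\emph{all} splittings.

If $\alpha$ or $\beta$ has a cycle avoiding 0, take the such cycle with
the least element and transfer it to the other factor, moving its
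elements between $A$ and $B$. This involution preserves $\alpha\beta$
and reverses $\varepsilon$. In the splittings that remain, $\alpha$ and
$\beta$ are single cycles and $\varepsilon=1$. By \eqref{eq:join} their
products are the $(n+1)$-cycles, each occurring once for each
$s=0,1,\dots,n$. This gives the left side.

Now fix $A$ with $w(A)\neq A$, and choose $a\in A$ with $b=w(a)\in B$.
Since $w$ fixes 0, we have $(0,b)\,w\,(0,a)=w$. Hence the involution
\[ (\alpha,\beta)\longmapsto\bigl((0,a)\alpha,\ \beta(0,b)\bigr) \]
preserves $\beta w\alpha$, and it reverses $\varepsilon$. So this $A$
contributes nothing, which gives the right side.
\end{proof}

\begin{corollary}[Boccara]\label{cor:odd}
Let $v\in\sn$ be an $n$-cycle and let $c\in G$ be a random
$(n+1)$-cycle. Then the cycle type of $cv$ is distributed like that of
a random odd permutation in $G$.
\end{corollary}

\begin{proof}
Take $w=v$, so that only $A=\emptyset$ and $A=[n]$ occur in
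\eqref{eq:main}. In the first case $\sigma=\beta v$ runs over $G$ with
$\varepsilon=1$. In the second, $\sigma=v\alpha$ runs over $G$ with
$\varepsilon=(-1)^n\sgn(\alpha)=-\sgn(\sigma)$. Thus
$(n+1)\sum_c f(cv)=2\sum_{\sigma\text{ odd}}f(\sigma)$. Divide by
$(n+1)!$.
\end{proof}

\textsc{Note.} Each involution has a classical ancestor. For fixed $A$,
the sum $\sum\sgn(\alpha)\alpha\beta$ is a Young symmetrizer of hook
shape. The first involution is inclusion--exclusion on cycles, and
takes the place of the expansion of a power sum in hook Schur
functions. The second is the transposition trick from the theory of
Young symmetrizers \cite[\S4.2]{fh}.

\section{B\'ona's probability.}\label{sec:bona}
Say that a permutation \emph{separates} a set if the elements of the
set lie in distinct cycles. If a permutation does not involve the point
$x$, then multiplying it on the left by $(x,j)$ inserts $x$ just before
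$j$ in its cycle. This changes the sign and preserves the number of
cycles.

\begin{theorem}[Stanley]\label{thm:bona}
Let $n\geq2$, and let $u,v\in\sn$ be random $n$-cycles. The probability
that $1$ and $2$ lie in the same cycle of $uv$ is
\[ \pi_n=\frac12-\frac{1+(-1)^n}{(n-1)(n+2)}. \]
In particular, $\pi_n=1/2$ for odd $n$.
\end{theorem}

\begin{proof}
Choose $j\in[n]$ at random. Then $(0,j)u$ is a random $(n+1)$-cycle,
and $\sigma=(0,j)uv$ is $uv$ with 0 inserted before $j$. We compute in
two ways the probability $p$ that $\sigma$ separates a random
two-element subset $T$ of $\{0,1,\dots,n\}$.

If $T=\{0,j\}$, then $T$ is not separated. Otherwise replace 0 by $j$
if $0\in T$. This gives a pair in $[n]$, independent of $uv$, which
$uv$ separates exactly when $\sigma$ separates $T$. By symmetry $uv$
separates each pair with probability $1-\pi_n$, so
\begin{equation}\label{eq:insert}
 p=\left(1-\frac{2}{n(n+1)}\right)(1-\pi_n).
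\end{equation}

By Corollary~\ref{cor:odd}, $p$ is also the probability that a random
odd permutation in $G$ separates $T$, or by symmetry $\{0,1\}$. The
permutations separating $\{0,1\}$ are built from $(0)(1)$ by adding
$i=2,\dots,n$ in turn, either as a fixed point or before one of the $i$
earlier points. So their number is $\prod_{i=2}^n(1+i)$ and the sum of
their signs is $\prod_{i=2}^n(1-i)$. The difference is twice the number
of odd ones, whence
\begin{equation}\label{eq:odd}
 p=\frac{(n+1)!/2+(-1)^n(n-1)!}{(n+1)!}=\frac12+\frac{(-1)^n}{n(n+1)}.
\end{equation}
Equate \eqref{eq:insert} and \eqref{eq:odd}, and use
$n(n+1)-2=(n-1)(n+2)$.
\end{proof}

Relations like \eqref{eq:insert}, which describe the effect of giving
one factor a new fixed point, are found in \cite[\S4]{bdms} and
\cite{fr}.

The proof works unchanged for a $k$-element set $T$, where
$2\leq k\leq n$. Now $T$ contains $\{0,j\}$ with probability
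$k(k-1)/(n(n+1))$, and the two products run over $i=k,\dots,n$. If
$s_k$ is the probability that $uv$ separates $[k]$, we obtain
\[ \left(1-\frac{k(k-1)}{n(n+1)}\right)s_k
   =\frac1{k!}+\frac{(-1)^{n-k}}{(k-2)!\,n(n+1)}, \]
which is the formula of Du and Stanley (see \cite{bdms}). Among three
points, the number of pairs sharing a cycle is 3, 1 or 0. Hence
$1,2,3$ all lie in one cycle of $uv$ with probability
$(3\pi_n+s_3-1)/2$. For $n\geq3$ this equals
\[ \frac13+\frac1{(n-2)(n+3)}\quad(n\text{ odd}),\qquad
   \frac13-\frac3{(n-1)(n+2)}\quad(n\text{ even}), \]
which is Stanley's three-point result \cite[Thm.~2.2]{stanley}.

\section{The cycle polynomial and its zeros.}\label{sec:poly}
Put $(x)_m=x(x-1)\cdots(x-m+1)$, and define the operator $E$ on
polynomials by $EF(q)=F(q-1)$. Adding points one at a time as above
shows that, as $\sigma$ runs over the permutations of an
$(m+1)$-element set,
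\begin{equation}\label{eq:stirling}
\begin{aligned}
 \sum_\sigma q^{\kappa(\sigma)}&=q(q+1)\cdots(q+m),\\
 \sum_\sigma \sgn(\sigma)\,q^{\kappa(\sigma)}&=q(q-1)\cdots(q-m).
\end{aligned}
\end{equation}

\begin{theorem}[Stanley]\label{thm:poly}
Let $\lambda$ be a partition of $n$ with $\ell$ parts, and let
$g_\lambda(t)=(1-t)^{-1}\prod_{i=1}^\ell(1-t^{\lambda_i})$. Then
\[ P_\lambda(q)=z_\lambda^{-1}\,g_\lambda(E)\,(q+n-1)_n. \]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem} with $w$ of type $\lambda$ and $f=q^\kappa$.
Write $c=(0,j)u$, with $j\in[n]$ and $u$ an $n$-cycle in $\sn$. Then
$\kappa(cw)=\kappa(uw)$. Summing over all $u$ and all permutations of
type $\lambda$ in either order gives
$(n-1)!\,P_\lambda(q)=(n!/z_\lambda)\sum_u q^{\kappa(uw)}$. So the left
side of \eqref{eq:main} is $(n+1)z_\lambda P_\lambda(q)$.

On the right side, let $A$ be a union of $r$ cycles of $w$, with
$|A|=m$. Let $w_A$ and $w_B$ be the restrictions of $w$ to $A$ and $B$,
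and substitute $\alpha'=w_A\alpha$ and $\beta'=\beta w_B$. Then
$\varepsilon=(-1)^r\sgn(\alpha')$, and $\beta w\alpha=\beta'\alpha'$
has $\kappa(\alpha')+\kappa(\beta')-1$ cycles by \eqref{eq:join}. By
\eqref{eq:stirling} the contribution of $A$ is
\[ (-1)^r\,(q-m)\cdots(q-1)\,q\,(q+1)\cdots(q+n-m)
   =(-1)^rE^m(q+n)_{n+1}. \]
The sum over $A$ is $\prod_i(1-E^{\lambda_i})\,(q+n)_{n+1}$. It remains
to note that $(1-E)(q+n)_{n+1}=(n+1)(q+n-1)_n$.
\end{proof}

For the zeros we use the same standard reflection argument as
\cite{stanley}; see also \cite{rv}.

\begin{corollary}[Stanley]\label{cor:zeros}
The degree of $P_\lambda(q)$ is $n-\ell+1$, and all its zeros lie on
the imaginary axis.
\end{corollary}

\begin{proof}
The operator $g_\lambda(E)$ is a product of $n-1$ factors $1-\zeta E$
with $|\zeta|=1$. Exactly $\ell-1$ of them have $\zeta=1$. These lower
the degree by one and the others preserve it, which gives the degree.

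We claim that $d$ of the factors, where $0\leq d\leq n-1$, take
$(q+n-1)_n$ to $(q+n-1-d)_{n-d}\,Q(q)$, where all zeros of $Q$ have real
part $(d+1-n)/2$. The case $d=n-1$ is the corollary, and the case $d=0$
is trivial. One more factor produces
$(q+n-2-d)_{n-d-1}\,(U-\zeta V)$, where
\[ U(q)=(q+n-1-d)\,Q(q),\qquad V(q)=(q-1)\,Q(q-1). \]
The zeros of $U$ lie strictly to the left of the line
$\operatorname{Re}q=(d+2-n)/2$, and those of $V$ are their mirror
images in this line. The leading coefficients agree, so $|U|<|V|$ to
the left of the line and $|U|>|V|$ to the right. Hence $U-\zeta V$
vanishes only on the line, and the claim follows by induction.
\end{proof}

The case $\lambda=(n)$ can be read directly from
Corollary~\ref{cor:odd}, because inserting 0 does not change the number
of cycles. A product of two random $n$-cycles therefore has $k$ cycles
with the same probability as a random odd permutation of $n+1$ points.
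This is the formula of Zagier \cite{zagier} and Stanley
\cite[Cor.~3.4]{stanley}.

The degree in Corollary~\ref{cor:zeros} comes from further cancellation
on the right side of \eqref{eq:main}. Is there an equally short proof
of Theorem~\ref{thm:poly} that uses no signs at all?

\end{document}
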